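\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sC}{\mathrm{s}\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\AMod}{{}_{A}\mathrm{Mod}}
\newcommand{\AComm}{{}_{A}\mathrm{Comm}}
\newcommand{\Ban}{\mathrm{Ban}_{R}}

\begin{document}

\title[A levelwise approach to HA contexts]{A Levelwise Approach to the Homotopical Foundations of Derived Analytic Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Bassat, Kelly, and Kremnizer that simplicial objects in a suitable exact category form a homotopical algebra context. The proof works under weaker hypotheses, which turn out to be necessary as well as sufficient.
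\end{abstract}

\maketitle
\tableofcontents

\section{Introduction, Notation, and Conventions}

\subsection{Introduction}

One rule of thumb, which goes back to Quillen, guides this paper.
\begin{quote}
$$\textrm{cell attachment }=\textrm{ free extension, one simplicial level at a time}$$
\end{quote}
Attaching a cell to a commutative monoid $B$ in a general monoidal model category is a complicated operation. For a simplicial commutative monoid it is not: in level $n$ one replaces $B_n$ by $B_n\otimes\Sym(P_n)$, for some projective $P_n$.

We apply this to the foundations of derived analytic geometry. To\"en and Vezzosi \cite{TV2} develop algebraic geometry relative to any \textit{homotopical algebra context}, or HA context. The monograph \cite{BKK} of Ben-Bassat, Kelly, and Kremnizer sets out to do algebraic geometry relative to simplicial objects in an exact category, and obtains derived analytic geometry by taking Ind-Banach modules. The theorem which makes this possible is the following. It is announced as a main result in Section 1.2 of that work.

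\begin{thm}[\cite{BKK}, Theorem 3.41]\label{thm:BKK}
Let $\C$ be a locally presentable, additive, closed symmetric monoidal category with a projective class. Assume that
\begin{enumerate}
\item it is \emph{projectively monoidal}: the unit is projective, tensor products of projectives are projective, and projectives are flat;
\item it has \emph{symmetric projectives}: symmetric powers of projectives are projective;
\item it is \emph{$\mathbf{SplitMon}$-elementary}: there is a set of projective generators which are small relative to split monomorphisms.
\end{enumerate}
Then the category $\sC$ of simplicial objects in $\C$ is a HA context.
\end{thm}

In \cite{BKK} this is deduced from a criterion for abstract monoidal model categories (Theorem 3.6 there). The criterion asks for the monoid axiom, the strong commutative monoid axiom, $h$-monoidality, and $K$-flatness of cofibrant objects. Its proof in turn invokes Schwede and Shipley \cite{SS} for modules, White \cite{W} for commutative monoids, and Kelly \cite{K1} for non-unital ones. Beneath the results on commutative monoids lies the filtration of a cell attachment by the symmetrised pushout-products $f^{\Box n}/\Sigma_n$. The related criterion in \cite[Section 7]{K2} also goes through the strong commutative monoid axiom. The $(\infty,1)$-categorical side of the subject has recently been developed further in \cite{BHK}.

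None of these axioms or filtrations is needed below. They are replaced by a single statement, Lemma \ref{lem:key}: tensoring with a levelwise flat module preserves weak equivalences. Its proof is a dimension shift in complexes of abelian groups. From the literature we use only general facts about simplicial objects and model categories. We obtain the following sharper result.

\begin{thm}\label{thm:main}
Let $\C$ be a locally presentable, additive, closed symmetric monoidal category with a projective class admitting a set of generators. Then $\sC$, with its projective model structure, is a HA context if and only if for all projectives $P$ and $P'$
\begin{enumerate}
\item[(a)] $P\otimes P'$ is projective, and
\item[(b)] $\Sym(P)$ is flat.
\end{enumerate}
\end{thm}

Theorem \ref{thm:BKK} follows at once, since under its hypotheses $\Sym(P)=\bigoplus_n\Sym^n(P)$ is projective and hence flat. The smallness condition and the projectivity of the unit play no role.

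The strategy is the classical one for simplicial rings. The path object argument and the levelwise description of cofibrations are due to Quillen \cite[II.4]{Q}. The model structure on $\sC$ is that of Christensen and Hovey \cite[Theorem 6.3]{CH}. For ordinary simplicial rings Lemma \ref{lem:key} follows from the spectral sequences of \cite[II.6]{Q}, and left properness of simplicial commutative rings is proved in \cite[Lemma 3.1.2]{S}. Closest to the present setting is the work of Borisov and Kremnizer \cite{BK}. They use Quillen's method for simplicial bornological algebras, and show that tensoring with a cofibrant module preserves weak equivalences in a class of quasi-abelian categories. Condition (b) is an analogue of Rezk's properness criterion for algebraic theories \cite[Theorem 9.1]{R}. What is added here is an argument which carries this strategy through all the axioms in an additive category, with no exactness assumption on colimits, and the resulting characterisation.

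\subsection{Outline of the Paper}

Section \ref{sec:defs} contains the definitions. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:ban} we check its hypotheses directly for Ind-Banach modules, which recovers the context underlying derived analytic geometry. The other topics of \cite{BKK}, such as analytic topologies and the comparison with Porta and Yu, are not treated here.

\subsection{Notation and Conventions}

\begin{itemize}
\item $\C$ is a locally presentable, additive, closed symmetric monoidal category with unit $\mathbb{I}$. We write $\Sym(X)=\bigoplus_{n\ge0}X^{\otimes n}/\Sigma_n$ for the free commutative monoid on $X$.
\item Tensor products in $\sC$ are taken levelwise. Objects of $\C$ are regarded as constant simplicial objects.
\item For $X\in\C$ and a simplicial set $K$, the object $X\cdot K$ of $\sC$ is $\bigoplus_{K_n}X$ in level $n$.
\item $A$ is an arbitrary commutative monoid in $\sC$. Its categories of modules and of commutative algebras are $\AMod$ and $\AComm$.
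\item Simplicial abelian groups are viewed as chain complexes with differential $\sum(-1)^id_i$. Recall that they are Kan complexes, and that a homomorphism between them is a weak equivalence precisely if it is a quasi-isomorphism.
\end{itemize}

\section{HA Contexts and Projective Classes}\label{sec:defs}

\subsection{HA Contexts}

Weak equivalences and fibrations of modules and algebras always mean those of the underlying objects.

\begin{defn}[\cite{TV2}, Section 1.1; \cite{BKK}, Definition 3.3]
A combinatorial symmetric monoidal model category $\M$ is a \textit{HA context} if the following hold for every commutative monoid $A$ in $\M$.
\begin{enumerate}
\item[(H1)] $\M$ is pointed and proper. For cofibrant replacements $X^c,Y^c$ and fibrant replacements $X^f,Y^f$ of objects $X,Y$, the maps $X^c\sqcup Y^c\to X\sqcup Y\to X^f\times Y^f$ are weak equivalences.
\item[(H2)] $\Ho(\M)$ is additive.
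\item[(H3)] $(\AMod,\otimes_A)$ is a proper, combinatorial, symmetric monoidal model category.
\item[(H4)] If $M$ is a cofibrant $A$-module then $M\otimes_A(-)$ preserves weak equivalences.
\item[(H5)] Unital commutative $A$-algebras and non-unital commutative $A$-algebras each form a proper, combinatorial model category.
\item[(H6)] If $B$ is a cofibrant commutative $A$-algebra then $B\otimes_A(-)$ preserves weak equivalences of $A$-modules.
\end{enumerate}
\end{defn}

\begin{rem}
The definition in \cite{TV2} also records two auxiliary choices. One is a full subcategory $\M_0\subset\M$ which contains the unit and is closed under equivalences, homotopy colimits, and derived tensor products. The other is a class of monoids $A$ for which the derived Yoneda functor of $\AMod^{op}$ remains fully faithful when one tests only against modules in $\M_0$. One may always take $\M_0=\M$ and all monoids. The closure conditions are then trivial, and the derived Yoneda functor of any model category is fully faithful by \cite[Theorem 4.2.3]{TV1}.
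\end{rem}

\subsection{Relative Homological Algebra}

Fix a set $\G$ of objects of $\C$. An object is \textit{projective} if it is a summand of a coproduct of objects of $\G$. A map is an \textit{admissible epimorphism} if $\Hom(P,-)$ sends it to a surjection for every projective $P$. Every projective class with a set of generators is of this form, because an admissible epimorphism onto a projective splits. A \textit{short exact sequence} $X\to Y\to Z$ is an admissible epimorphism together with its kernel.

\begin{defn}
\begin{enumerate}
\item A map $f$ in $\sC$ is a \textit{weak equivalence} (resp.\ a \textit{fibration}) if $\Hom(P,f)$ is one for every projective $P$.
\item An object $Q$ of $\C$ is \textit{flat} if for every short exact sequence $X\to Y\to Z$ and every projective $P$ the sequence
$$0\to\Hom(P,Q\otimes X)\to\Hom(P,Q\otimes Y)\to\Hom(P,Q\otimes Z)\to0$$
is exact.
\end{enumerate}
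\end{defn}

In both parts it is enough to take $P\in\G$, since the conditions are stable under products and retracts. If $Q\otimes(-)$ preserves exact sequences, which is what flatness means in \cite{BKK}, then $Q$ is flat in the sense above. Finite sums and summands of flat objects are flat.

\begin{lem}\label{lem:flat}
An object $Q$ of $\C$ is flat if and only if $Q\otimes(-)$ preserves weak equivalences in $\sC$.
\end{lem}

\begin{proof}
Call a complex in $\C$ acyclic if $\Hom(P,-)$ makes it exact for every projective $P$. A map $f$ in $\sC$ is a weak equivalence precisely if the cone $E$ of the associated chain map is acyclic. In that case the cycles of $E$ fit into short exact sequences $Z_n\to E_n\to Z_{n-1}$. If $Q$ is flat, we apply $\Hom(P,Q\otimes-)$ to these and splice the results. This shows that $Q\otimes E$ is acyclic, so $Q\otimes f$ is a weak equivalence.

Conversely, view a short exact sequence as an acyclic complex $E$ in degrees $2,1,0$, and let $\Gamma E\in\sC$ be its Dold--Kan construction. As $\Gamma$ is built from finite sums, it commutes with $\Hom(P,-)$ and $Q\otimes(-)$. Thus $\Gamma E\to0$ is a weak equivalence, and if $Q\otimes\Gamma E\to0$ is one too then $Q\otimes E$ is acyclic.
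\end{proof}

\section{Homotopical Algebra}\label{sec:proof}

\subsection{The Model Structures}

In this subsection $\M$ is either $\AMod$ or $\AComm$. Let $L:\sC\to\M$ be the free functor, which is $A\otimes(-)$ or $A\otimes\Sym(-)$ respectively. Conditions (a) and (b) are not assumed.

\begin{lem}[c.f.\ \cite{Q}, II.4]\label{lem:model}
\begin{enumerate}
\item $\M$ is a right proper, combinatorial model category. Its generating cofibrations (resp.\ generating acyclic cofibrations) are the maps $L(G\cdot i)$, where $G\in\G$ and $i$ is a boundary inclusion (resp.\ a horn inclusion).
\item For $P$ projective the functor $K\mapsto L(P\cdot K)$ from simplicial sets to $\M$ is left Quillen.
\item Any cofibration $X\to Y$ in $\M$ is a retract, under $X$, of a map which in each level $n$ has the form
$$X_n\to X_n\oplus(A_n\otimes P_n)\ \textrm{ for modules},\qquad X_n\to X_n\otimes\Sym(P_n)\ \textrm{ for algebras},$$
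with $P_n$ projective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The category $\M$ is locally presentable, as it is the category of algebras over an accessible monad on $\sC$. Consider the right adjoint $(\Hom(G,-))_{G\in\G}:\M\to\mathrm{sSet}^{\G}$. Kan's transfer theorem \cite[Theorem 11.3.2]{Hi} says that the model structure exists, with the stated generators, provided that every map $j:X\to Y$ with the left lifting property against fibrations is a weak equivalence.

Every object is fibrant, so lifting gives $r:Y\to X$ with $rj=\id$. Define $Y^{\Delta^1}$ by
$$(Y^{\Delta^1})_n=\lim_{\Delta^m\to\Delta^1\times\Delta^n}Y_m.$$
This is a module or algebra over $A^{\Delta^1}$, and so over $A$ through the constant path map $A\to A^{\Delta^1}$. Since $\Hom(G,Y^{\Delta^1})=\Hom(G,Y)^{\Delta^1}$ is the path space of a Kan complex, $Y^{\Delta^1}\to Y\times Y$ is a fibration. Hence the constant homotopy $X\to Y\to Y^{\Delta^1}$ extends along $j$ to a lift of $(\id,jr):Y\to Y\times Y$. It follows that each $\Hom(G,j)$ is a homotopy equivalence, as required.

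Right properness is inherited from simplicial sets, because $\Hom(G,-)$ preserves pullbacks.

(2) The right adjoint $\Hom(P,-)$ preserves fibrations and weak equivalences by definition.

(3) By the small object argument $X\to Y$ is a retract under $X$ of a transfinite composition of pushouts of generating cofibrations. An injection of sets is a coproduct inclusion. So in level $n$ a generating cofibration is the inclusion of its source into the coproduct of that source with the free $A_n$-module, or $A_n$-algebra, on a projective. Maps of this form are stable under pushout and transfinite composition, and colimits in $\M$ are computed levelwise.
\end{proof}

\subsection{Levelwise Flat Modules}

\begin{defn}
An $A$-module $M$ is \textit{flat in level $n$} if the $A_n$-module $M_n$ is a summand of $A_n\otimes Q$ for some flat $Q\in\C$. It is \textit{levelwise flat} if this holds for all $n$.
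\end{defn}

No compatibility with faces or degeneracies is required.

\begin{lem}\label{lem:key}
If $M$ is a levelwise flat $A$-module then $M\otimes_A(-)$ preserves weak equivalences.
\end{lem}

\begin{proof}
Fix $G\in\G$ and a weak equivalence $f:N\to N'$ of $A$-modules. For any $A$-module $M$ let $T(M)$ be the cone of the map of chain complexes $\Hom(G,M\otimes_Af)$. We prove by induction on $d$ that
$$M\textrm{ is flat in all levels}\le d\quad\Longrightarrow\quad H_dT(M)=0.$$
For $d=-1$ this holds because $T(M)$ vanishes in negative degrees.

Let $d\ge0$. For $0\le n\le d$ choose a split epimorphism of $A_n$-modules $A_n\otimes Q_n\to M_n$ with $Q_n$ flat. The maps $Q_n\to M_n$ correspond to maps $Q_n\cdot\Delta^n\to M$, and so define a map of $A$-modules
$$p:F=A\otimes\bigoplus_{n=0}^{d}Q_n\cdot\Delta^n\longrightarrow M.$$
In level $n\le d$ the map $p$ is a split epimorphism, since it is already so on the summand indexed by the identity of $[n]$. Let $M'=\ker p$. For $n\le d$ the module $M'_n$ is a summand of $F_n$, so $M'$ is flat in these levels. Moreover
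$$0\to T(M')\to T(F)\to T(M)\to0$$
is exact in degrees $\le d$, because these degrees only involve levels $\le d$.

Next, $T(F)$ is acyclic. Indeed, naturally in $N$ we have
$$\Hom(G,F\otimes_AN)\cong\bigoplus_{n=0}^{d}\mathbb{Z}[\Delta^n]\otimes\Hom(G,Q_n\otimes N)\longrightarrow\bigoplus_{n=0}^{d}\Hom(G,Q_n\otimes N).$$
The isomorphism holds because all sums involved are finite in each level. The arrow is a homotopy equivalence because $\Delta^n\to\Delta^0$ is one. Finally each $Q_n\otimes f$ is a weak equivalence by Lemma \ref{lem:flat}.

Now let $z\in T(M)_d$ be a cycle, and lift it to $y\in T(F)_d$. Then $\partial y$ is a cycle in $T(M')_{d-1}$. By induction $\partial y=\partial x$ for some $x\in T(M')_d$. The cycle $y-x$ is a boundary in $T(F)$, so its image $z$ is a boundary in $T(M)$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a) and (b). Every projective $P$ is flat, being a summand of $\Sym(P)$. By Lemma \ref{lem:model} both $\AMod$ and $\AComm$ are right proper, combinatorial model categories.

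\smallskip\noindent
(H4) and (H6). By Lemma \ref{lem:model}(3), cofibrant $A$-modules and cofibrant $A$-algebras are levelwise flat $A$-modules. Apply Lemma \ref{lem:key}.

\smallskip\noindent
(H5). Let $B\to B'$ be a cofibration in $\AComm$ and let $w:B\to C$ be a weak equivalence. By Lemma \ref{lem:model}(3), $B'$ is a levelwise flat $B$-module. The pushout of $w$ is $B'\otimes_Bw$, which is a weak equivalence by Lemma \ref{lem:key} applied over $B$. Thus $\AComm$ is left proper.

The functor $I\mapsto A\oplus I$ is an equivalence from non-unital commutative $A$-algebras to the slice category $\AComm_{/A}$. Its inverse takes the kernel of the augmentation. A map $f$ is a weak equivalence or a fibration precisely if $\id_A\oplus f$ is. The non-unital case follows, since a slice of a proper, combinatorial model category is again one.

\smallskip\noindent
(H3). By Lemma \ref{lem:model}(3) a cofibration of modules is a levelwise split monomorphism. Any pushout of it is again levelwise split and has the same cokernel. Applying $\Hom(G,-)$ and the five lemma gives left properness.

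The product $\otimes_A$ is closed, since it preserves colimits in each variable and $\AMod$ is locally presentable. The pushout-product axiom may be checked on generators \cite[Corollary 4.2.5]{Ho}, and for these
$$L(G\cdot i)\,\Box\,L(G'\cdot j)\cong L\big((G\otimes G')\cdot(i\,\Box\,j)\big).$$
By (a) and Lemma \ref{lem:model}(2) this is a cofibration, which is acyclic if $i$ or $j$ is. The unit axiom asks that $M\otimes_AA^c\to M$ be a weak equivalence for cofibrant $M$, and this is a case of (H4).

\smallskip\noindent
(H1) and (H2). Taking $A=\mathbb{I}$ in (H3) shows that $\sC$ is a proper, combinatorial, symmetric monoidal model category. It is additive and $\oplus$ preserves weak equivalences, which gives (H1). For the same reason $\oplus$ descends to a biproduct on $\Ho(\sC)$. The image of $-\id$ supplies additive inverses, so $\Ho(\sC)$ is additive.

\smallskip
Conversely, suppose that $\sC$ is a HA context, and let $P$ and $P'$ be projective. By Lemma \ref{lem:model}(2) they are cofibrant in $\sC$, and $\Sym(P)$ is a cofibrant $\mathbb{I}$-algebra. The pushout-product axiom makes $P\otimes P'$ cofibrant, and hence projective by Lemma \ref{lem:model}(3). By (H6) and Lemma \ref{lem:flat}, $\Sym(P)$ is flat.
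\end{proof}

\begin{example}
\begin{enumerate}
\item Let $k$ be a field of characteristic $p$ and $H$ a group of order $p$. Let $\C$ be the category of $k[H]$-modules with tensor product $\otimes_k$, and let $\G=\{k[H]\}$. Condition (a) holds and every object is flat, so $\sC$ is a HA context. Theorem \ref{thm:BKK} does not apply: the unit $k$ is not projective, and it is a summand of $\Sym^p(k[H])$.
\item Let $\C$ be the category of graded abelian groups, with the Koszul sign rule and the usual projectives. If $P$ is $\mathbb{Z}$ placed in degree $1$ then $\Sym^2(P)\cong\mathbb{Z}/2$ is not flat. So $\sC$ is not a HA context, although hypotheses (1) and (3) of Theorem \ref{thm:BKK} hold.
\end{enumerate}
\end{example}

\section{Ind-Banach Modules}\label{sec:ban}

Let $R$ be a Banach ring. Let $\Ban$ be the category of Banach $R$-modules in a fixed universe, with bounded maps and the completed projective tensor product. Its Ind-completion $\mathrm{Ind}(\Ban)$, formed in a larger universe, is additive, locally presentable, and closed symmetric monoidal. The embedding of $\Ban$ preserves tensor products and finite colimits, and its image consists of compact objects.

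Let $S$ be a set with a weight $w:S\to\mathbb{R}_{>0}$. For $V\in\Ban$ let $\ell^1(S;V)$ be the module of families $(v_s)_{s\in S}$ with finite norm $\sum_sw(s)\|v_s\|$, and put $\ell^1(S)=\ell^1(S;R)$. As in \cite{BKK} we take $\G$ to consist of the modules $\ell^1(S)$. The properties needed below are known \cite[Chapter 5]{BKK}, and we prove them to keep the paper self-contained.

\begin{cor}[\cite{BKK}]
For any Banach ring $R$ the category $\mathrm{sInd}(\Ban)$ is a HA context.
\end{cor}

\begin{proof}
A bounded map $\ell^1(S;V)\to W$ is the same as a family of maps $f_s:V\to W$ with $\sup_s\|f_s\|/w(s)<\infty$. Comparing universal properties, and using product weights, we get
$$\ell^1(S)\otimes V\cong\ell^1(S;V),\quad \ell^1(S)\otimes\ell^1(S')\cong\ell^1(S\times S'),\quad \Sym^n\ell^1(S)\cong\ell^1(S^n/\Sigma_n).$$
This gives (a). It also shows that $\Sym$ preserves projectives, since $\Sym(\bigoplus_iG_i)$ is a coproduct of finite tensor products of the objects $\Sym^n(G_i)$.

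It remains to see that projectives are flat. Objects of $\G$ are compact, so coproducts of flat objects are flat, and we need only treat $\ell^1(S)$. Let $X\to Y\to Z$ be a complex which $\Hom(G,-)$ makes exact at $Y$ for all $G\in\G$. We show that $\ell^1(S)\otimes(-)$ preserves this property.

Let $\phi:\ell^1(S')\to\ell^1(S)\otimes Y$ become zero in $\ell^1(S)\otimes Z$. By compactness $\phi$ comes from a map $\psi:\ell^1(S')\to\ell^1(S;V)$ for some $V\to Y$ with $V$ Banach. Likewise $V\to Z$ factors through a Banach module $W$ such that $\psi$ becomes zero in $\ell^1(S;W)$. Replacing $V$ by the kernel of $V\to W$, we may assume that $V\to Z$ is zero.

Let $G=\ell^1(V\setminus\{0\})$, weighted by the norm of $V$, and let $G\to V$ send each basis vector $e_v$ to $v$. In each family $\psi(e_{s'})$ replace every non-zero entry $v$ by $e_v$. This changes norms only by the constant factor $|1|$, so it lifts $\psi$ to $\ell^1(S;G)\cong\ell^1(S)\otimes G$. By exactness $G\to V\to Y$ lifts to $X$. Hence $\phi$ lifts to $\ell^1(S)\otimes X$. Thus (b) holds, and Theorem \ref{thm:main} applies.
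\end{proof}

\begin{rem}
The same proof works for non-Archimedean modules over a non-Archimedean Banach ring. One replaces $\ell^1(S;V)$ by the module of families with $w(s)\|v_s\|\to0$, normed by $\sup_sw(s)\|v_s\|$.
\end{rem}

\begin{thebibliography}{BKK}

\bibitem[BHK]{BHK} O. Ben-Bassat, J. Hekking, and J. Kelly, \textit{Derived analytic rings over localized contexts}, arXiv:2612.00265.

\bibitem[BKK]{BKK} O. Ben-Bassat, J. Kelly, and K. Kremnizer, \textit{A perspective on the foundations of derived analytic geometry}, arXiv:2405.07936.

\bibitem[BK]{BK} D. Borisov and K. Kremnizer, \textit{Quasi-coherent sheaves in differential geometry}, arXiv:1707.01145.

\bibitem[CH]{CH} J. D. Christensen and M. Hovey, \textit{Quillen model structures for relative homological algebra}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 261--293.

\bibitem[Hi]{Hi} P. S. Hirschhorn, \textit{Model categories and their localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

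\bibitem[Ho]{Ho} M. Hovey, \textit{Model categories}, Math. Surveys Monogr. 63, Amer. Math. Soc., 1999.

\bibitem[K1]{K1} J. Kelly, \textit{Homotopy in exact categories}, arXiv:1603.06557.

\bibitem[K2]{K2} J. Kelly, \textit{Flat model structures for accessible exact categories}, arXiv:2401.06679.

\bibitem[Q]{Q} D. Quillen, \textit{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[R]{R} C. Rezk, \textit{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002), 65--94.

\bibitem[S]{S} S. Schwede, \textit{Spectra in model categories and applications to the algebraic cotangent complex}, J. Pure Appl. Algebra \textbf{120} (1997), 77--104.

\bibitem[SS]{SS} S. Schwede and B. Shipley, \textit{Algebras and modules in monoidal model categories}, Proc. London Math. Soc. \textbf{80} (2000), 491--511.

\bibitem[TV1]{TV1} B. To\"en and G. Vezzosi, \textit{Homotopical algebraic geometry I: topos theory}, Adv. Math. \textbf{193} (2005), 257--372.

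\bibitem[TV2]{TV2} B. To\"en and G. Vezzosi, \textit{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no. 902.

\bibitem[W]{W} D. White, \textit{Model structures on commutative monoids in general model categories}, J. Pure Appl. Algebra \textbf{221} (2017), 3124--3168.

\end{thebibliography}

\end{document}
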